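\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Unramified periods and multiple zeta values]{Unramified Mixed Tate Periods and \\ Multiple Zeta Values at Prime Power Level}
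\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne and Brown proved that for $N=1,2,3,4,8$ the multiple zeta values of level $N$ account for all periods of mixed Tate motives over $\Z[\mu_N,1/N]$. Hirose extended this to all powers of $2$ and $3$, while Goncharov showed that it fails at every prime level $N\ge5$. In this paper we consider the periods over the ring $\Z[\mu_N]$ itself. We prove that for a prime power $N\ge3$ they are all linear combinations of multiple zeta values of level $N$ if and only if $N$ is a power of $2$ or $3$, or $N=5$. At level five we give an explicit basis of the motivic periods in every weight, counted by the Pell numbers. We deduce that the exponential growth rate of the motivic multiple zeta values of level five lies between $2.59$ and $2.77$. The proof at level five rests on a key result about the Galois action on pro-$5$ paths, which reduces all weights to one problem in linear algebra over $\F_5$.
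\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiple zeta values and their cyclotomic analogues are the main source of explicit periods of mixed Tate motives. Deligne and Goncharov \cite{DG} constructed the motivic fundamental groupoid of $\mathbb G_m-\mu_N$ and used it to bound the dimensions of the spaces spanned by these numbers. The converse problem is to decide which mixed Tate periods arise in this way. Deligne \cite{De10} proved that all periods over $\Z[\mu_N,1/N]$ do when $N=2,3,4,8$, and Brown \cite{Br12} proved it for $N=1$. More recently Hirose \cite{Hi} settled all powers of $2$ and $3$. On the other hand, Goncharov \cite{Go01} found that some periods of weight two are missing whenever $N\ge5$ is prime. Zhao \cite{Zh} and Hirose \cite{Hi} studied this defect at other levels. The first failure is at level five (see \cite{Br14}), and Xu and Zhao \cite{XZ} recently described that level as mostly uncharted.

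Two of the known theorems concern unramified motives: Brown's over $\Z$, and a theorem of Deligne \cite{De10} over $\Z[\mu_3]$. At level five, Goncharov's missing period involves $\log 5$. This leads to the following question, which we answer for all prime powers $N\ge3$.
\begin{quote}
\emph{Is every period of a mixed Tate motive over $\Z[\mu_N]$ a linear combination of multiple zeta values of level $N$?}
\end{quote}
The point is that one finite set of punctures has to serve for all weights. For mixed Tate motives over general number fields see \cite{KRS}.

Put $\zeta=\exp(2\pi i/N)$. For $1$-forms $\omega_1,\dots,\omega_n$ we write
\[
I(\omega_1\cdots\omega_n)=\int_{0<z_1<\dots<z_n<1}\omega_1(z_1)\cdots\omega_n(z_n).
\]
The multiple zeta values of level $N$ and weight $n$ are the regularized integrals of this shape in the forms $dz/z$ and $dz/(z-\zeta^a)$. We work throughout with their motivic versions $I^\fm$. Spanning statements pass to the complex numbers by the period map. Linear independence is only asserted for the motivic periods.

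For $N=5$ we shall use the three forms
\begin{equation}\label{equ:forms}
\begin{gathered}
\omega_1=d\log\frac{(z-\zeta)(z-\zeta^3)^2}{(z-\zeta^2)^2(z-\zeta^4)},\qquad
\omega_2=d\log\frac{(z-\zeta)(z-\zeta^4)}{(z-\zeta^2)(z-\zeta^3)},\\
\omega_3=d\log\frac{(z-\zeta)(z-\zeta^2)^2}{(z-\zeta^3)^2(z-\zeta^4)}.
\end{gathered}
\end{equation}
A word in these forms is called \emph{admissible} if every $\omega_3$ in it comes immediately after an $\omega_2$.

The paper runs as follows. In the next section we recall the motivic setting. In Section~\ref{sec:missing} we show that the answer to the question is negative for $N=p^k$ with $p\ge5$ and $N\ne5$. A count in weight two handles every such level except $N=7$, where we exhibit a relation in weight three.

Our main result is Theorem~\ref{thm:basis}: the integrals of the admissible words form a basis of the motivic periods over $\Z[\mu_5]$ in every weight. It completes the classification, which is Theorem~\ref{thm:class}. In Theorem~\ref{thm:dim} we apply it to the full space of motivic multiple zeta values of level five. We do not determine the exact dimension of that space beyond weight three, but we confine its growth rate to the interval $(2.59,\,2.77)$. The Deligne--Goncharov bound is $3^n$.

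Proving independence by reduction modulo a small prime is the method of \cite{De10,Br12,Hi}, and it also underlies the recent work \cite{OA}. Instead of reducing the motivic coaction, we reduce the Galois action on pro-$5$ paths, studied by Ihara \cite{Ih} and Anderson and Ihara \cite{AI}. Three Galois elements then suffice for all weights. Two of them come from Kummer theory (Section~\ref{sec:galois}). The third is invisible in degree one, and its existence is the key result of Section~\ref{sec:key}. The last section shows that the three resulting operators are independent.

\section{The multiple zeta values at prime power level}\label{sec:setting}

Let $N=p^k\ge3$, $K=\Q(\zeta)$ and $R=\Z[\zeta]$. We use the following results of \cite[\S\S1--6]{DG}; see also \cite{De89,De10,Gl}.

\medskip
\noindent(a) The category $\MT(R[1/p])$ has a canonical fiber functor, with group $\mathbb G_m\ltimes U$. The graded Lie algebra $\fu$ of $U$ is free. It has $\varphi(N)/2$ generators in each weight $n\ge1$, dual to $K_{2n-1}(R[1/p])\otimes\Q$.

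For $a\ne0$ in $\Z/N\Z$ let $\ang a$ be the class of $1-\zeta^a$ in $\Gamma=R[1/p]^\times\otimes\Q$, and put $\ang0=0$. Then $\ang{-a}=\ang a$, and the $\ang a$ with $a\in(\Z/N\Z)^\times/\pm1$ form a basis of $\Gamma$. We have $\fu_1=\Gamma^*$. Let $v\in\fu_1$ be the valuation, with $v\ang1=1$. An object lies in $\MT(R)$ if and only if $v$ acts on it by zero. So the Lie algebra $\fu'$ of $\MT(R)$ is the quotient of $\fu$ by the ideal generated by $v$.

Complex conjugation of $K$ induces an involution $\iota$ of $\fu$ and $\fu'$. It acts by $(-1)^{n-1}$ on the weight $n$ part of their abelianizations. The motivic values $Li_2(\zeta^a)$, $a\in(\Z/N\Z)^\times/\pm1$, form a basis of $K_3(R)\otimes\Q$, and $Li_2(\zeta^{-a})=-Li_2(\zeta^a)$ modulo $2\pi i$.

\medskip
\noindent(b) For a Tannakian subcategory $\mathcal C$ containing $\Q(1)$, let $\cA(\mathcal C)$ be the graded Hopf algebra of its unipotent group. Let $\cH(\mathcal C)$ be its ring of effective motivic periods. Then $\cA(\mathcal C)=\cH(\mathcal C)/(2\pi i)$, and there is an isomorphism of graded rings $\cH(\mathcal C)\cong\cA(\mathcal C)\otimes\Q[2\pi i]$. For $\mathcal C=\MT(R)$ we write $\cA(R)$ and $\cH(R)$.

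\medskip
\noindent(c) Let $Z=\PP^1-S$ with $S\subset\{0,\infty\}\cup\mu_N$. We take base points in $\{0,\infty\}\cup\mu_N$. At a puncture the base point is tangential, with a root of unity as tangent vector. Paths are composed from left to right.

The completed space of paths between two base points is a pro-object of $\MT(R[1/p])$. Its Betti and $\ell$-adic realizations are the usual ones. The construction is compatible with composition, local monodromy, morphisms of curves and automorphisms of $K$.

The canonical realization is the algebra of noncommutative series in one letter for each puncture, modulo the sum of these letters. It does not depend on the choice of the tangent vectors. We write $h_0$, $h_\infty$, $e_a$ for the letters at $0$, $\infty$, $\zeta^a$.

\medskip
An element $\xi\in\fu$ sends the unit path from $s$ to $t$ to a Lie element $\psi_{s,t}(\xi)$, and $\psi_{r,s}+\psi_{s,t}=\psi_{r,t}$. On the paths from $0$ to $t$ it acts by
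\begin{equation}\label{equ:action}
u\longmapsto D_\xi(u)+u\,\psi_{0,t}(\xi).
\end{equation}
Here $D_\xi$ is the derivation that sends the letter $e$ at a puncture $r$ to $[\psi_{0,r}(\xi),e]$; in particular $D_\xi(h_0)=0$.

Now take $Z=\mathbb G_m-\mu_N$ and put $\psi=\psi_{0,1}$. In weight one, $\psi(\xi)=\sum_a\xi\ang a\,e_a$. By \eqref{equ:action},
\begin{equation}\label{equ:bracket}
\psi([\xi,\xi'])=D_\xi\psi(\xi')-D_{\xi'}\psi(\xi)+[\psi(\xi'),\psi(\xi)].
\end{equation}
Let $\rho$ be the rotation $e_a\mapsto e_{a+1}$. Let $\theta'$ exchange $h_0$ and $h_\infty$ and fix every $e_a$. The map $z\mapsto\zeta z$ gives the first two identities below. The map $z\mapsto1/z$, combined with complex conjugation of $K$, gives the third.
\begin{equation}\label{equ:sym}
\psi_{0,\zeta^a}=\rho^a\psi,\qquad \rho\,\psi_{0,\infty}=\psi_{0,\infty},\qquad
\psi_{\infty,1}(\xi)=\theta'\psi(\iota\xi).
\end{equation}

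Let $\mathcal C_N$ be the Tannakian category generated by these path spaces. Let $\fg$ be its Lie algebra, which is the quotient of $\fu$ by the kernel of $\psi$. Let $\cZ^{(N)}$ be the span of the motivic multiple zeta values of level $N$. This subalgebra of $\cH(\mathcal C_N)$ contains $2\pi i$ and maps onto $\cA(\mathcal C_N)$. Hence $\cZ^{(N)}=\cH(\mathcal C_N)$, and the following statements are equivalent:
\begin{equation}\label{equ:question}
\cH(R)\subset\cZ^{(N)};\qquad \MT(R)\subset\mathcal C_N;\qquad
\ker\psi\ \text{maps to zero in }\fu'.
\end{equation}

We shall need a special case of the parity theorem.

\begin{lem}\label{lem:parity}
Let $\xi\in\fu$ have weight at least two and satisfy $\iota\xi=-\xi$. Write $\psi(\xi)$ in the letters $h_0$ and $e_a$. If $h_0$ does not occur, then $\psi(\xi)=0$.
\end{lem}

\begin{proof}
Put $\Psi=\psi(\xi)$. Then $\theta'\Psi=\Psi$. By \eqref{equ:sym} we get $\psi_{\infty,1}(\xi)=-\Psi$, and therefore $\psi_{0,\infty}(\xi)=2\Psi$. So $\Psi$ is invariant under $\rho$, and $D_\xi(e_a)=[\Psi,e_a]$ for all $a$. Applying $D_\xi$ to $h_0+h_\infty+\sum e_a=0$ gives $[\Psi,\,2h_\infty+\sum e_a]=0$. In a free Lie algebra, a nonzero element of degree one commutes only with its own multiples. Hence $\Psi=0$.
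\end{proof}

\section{Missing unramified periods}\label{sec:missing}

In this section $p\ge5$. We begin in weight two, where the counting argument goes back to Goncharov \cite{Go01}; compare also \cite{Zh,Hi}. For $a+b+c=0$ in $\Z/N\Z$ put
\[
\tau(a,b,c)=\ang a\wedge\ang b+\ang b\wedge\ang c+\ang c\wedge\ang a
=(\ang a-\ang c)\wedge(\ang b-\ang c).
\]
For $\xi,\xi'\in\fu_1$, formula \eqref{equ:bracket} shows that the coefficient of $e_ae_b$ in $\psi([\xi,\xi'])$ is the value of $\xi\wedge\xi'$ on $\tau(a-b,b,-a)$. So an element of $\bigwedge^2\fu_1\subset\fu_2$ lies in $\ker\psi$ if and only if it kills every $\tau(a,b,c)$.

\begin{prop}\label{prop:weight2}
Let $N=p^k$ with $p\ge5$. If $N\ne5,7$, then \eqref{equ:question} fails in weight two. If $N=5$, then $\psi([\fu_1,\fu_1])=0$.
\end{prop}

\begin{proof}
Write $\varphi=\varphi(N)$. The element $\tau(a,b,c)$ is alternating and is unchanged when all three signs are reversed. It vanishes if an entry is zero or two entries are equal.

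Suppose $a,b,c$ are nonzero multiples of $p$. By the distribution relation $\ang a=\sum_{pa'=a}\ang{a'}$, the element $\tau(a,b,c)$ is the sum of the $p^2$ elements $\tau(a',b',c')$ with $p\,(a',b',c')=(a,b,c)$. By induction, it is enough to use triples that are not divisible by $p$.

There are $\varphi^2(p+1)/(p-1)$ such triples. Of these, $3\varphi$ have a zero entry and another $3\varphi$ have two equal entries. The group $S_3\times\{\pm1\}$ acts freely on the rest. Since $\dim\fu_1=\varphi/2$, we obtain
\begin{equation}\label{equ:kappa}
\begin{split}
\dim\Big(\ker\psi\cap\textstyle\bigwedge^2\fu_1\Big)
&\ge\binom{\varphi/2}{2}-\frac1{12}\Big(\frac{p+1}{p-1}\varphi^2-6\varphi\Big)\\
&=\frac{(p-5)\varphi^2}{24(p-1)}+\frac\varphi4 .
\end{split}
\end{equation}
For $N=5$ the right side is $1=\dim\bigwedge^2\fu_1$, which proves the last assertion.

The kernel of $\bigwedge^2\fu_1\to\fu'$ is $v\wedge\fu_1$. We claim that it meets $\ker\psi$ in dimension at most $(p-3)/2$. This is clear for $k=1$. Let $k\ge2$, and suppose that $v\wedge\xi\in\ker\psi$. Take units $a,b$ such that $c=-a-b$ is a nonzero multiple of $p$. Then $v\ang a=v\ang b\ne v\ang c$, so evaluating on $\tau(a,b,c)$ gives $\xi\ang a=\xi\ang b$. Thus, on units, $\xi\ang a$ depends only on $\pm a$ modulo $p$. Such $\xi$ form a space of dimension $(p-1)/2$ containing $v$, and the claim follows.

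For $k=1$ the right side of \eqref{equ:kappa} is $(p^2-1)/24$, which exceeds $(p-3)/2$ when $p>7$. For $k\ge2$ it is at least $p(p-1)/4$, which also exceeds $(p-3)/2$. In both cases some element of $\ker\psi$ has nonzero image in $\fu'$.
\end{proof}

At level seven this count gives nothing, and we go to the next weight.

\begin{prop}\label{prop:seven}
For $N=7$, \eqref{equ:question} fails in weight three.
\end{prop}

\begin{proof}
Let $f$ be an even function on $\F_7$ with $f(0)=0$, and let $g$ be an odd function. By (a) we can choose $\xi_f\in\fu_1$ and $\xi'_g\in\fu_2$, linearly in $f$ and $g$, such that $\iota\xi'_g=-\xi'_g$ and
\[
\psi(\xi_f)=\sum_af(a)e_a,\qquad
\psi(\xi'_g)=\sum_bg(b)[h_0,e_b]+(\text{terms without }h_0).
\]
For $F(x,y)=\sum_if_i(x)g_i(y)$ put $\xi_F=\sum_i[\xi_{f_i},\xi'_{g_i}]$. Then $\iota\xi_F=-\xi_F$. By \eqref{equ:bracket}, the terms of $\psi(\xi_F)$ that contain $h_0$ are
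\[
\sum_{a,b}\big(F(a-b,a)-F(a-b,b)-F(a,b-a)+F(a,b)\big)\,[[h_0,e_b],e_a].
\]
Put $(x,y,w)=(a,-b,b-a)$, so that $x+y+w=0$. The coefficient above equals $G_w-G_x$, where
\[
G_x=F(x,y)+F(x,w),\qquad G_w=F(w,x)+F(w,y).
\]

Let $\chi$ be the Legendre symbol modulo $7$. Let $\phi$ be the odd function on $\F_7$ with $\phi(1)=0$, $\phi(2)=2$, $\phi(3)=1$. Define
\[
F(x,y)=\chi(x)\,\phi(y/x)\quad(x\ne0),\qquad F(0,y)=0.
\]
This function is even in $x$ and odd in $y$. We check that $G$ takes the same value at the three entries of every triple with sum zero. Multiplying a triple by $c\ne0$ multiplies $G$ by $\chi(c)$. So, up to order, there are three cases.
\begin{itemize}
\item If an entry is zero, then all three values are $0$.
\item For $(1,2,4)$, multiplication by the square $2$ permutes the entries cyclically, so the three values agree.
\item For $(1,1,5)$, we have $G_1=\phi(1)+\phi(5)=-2$ and $G_5=2\chi(5)\phi(3)=-2$.
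\end{itemize}
Thus $h_0$ does not occur in $\psi(\xi_F)$, and $\psi(\xi_F)=0$ by Lemma~\ref{lem:parity}.

The Lie algebra $\fu'$ is free, and the $\xi'_g$ give its generators of weight two. So $\xi_F$ maps to zero in $\fu'$ only if every function $F(\,\cdot\,,y)$ corresponds to a multiple of $v$, that is, is constant on $\F_7^\times$. But $F(1,1)=0$ and $F(4,1)=2$.
\end{proof}

\begin{rem}
These obstructions are in line with Goncharov's theory \cite{Go01}, which relates them to cusp forms. The group $\Gamma_1(p)$ has cusp forms of weight two for $p\ge11$, and $\Gamma_1(7)$ has one of weight three. The group $\Gamma_1(5)$ has none in either weight.
\end{rem}

\section{The Galois action on paths at level five}\label{sec:galois}

From now on $N=5$, except in Theorem~\ref{thm:class}. Let
\[
X=\PP^1-\{\zeta,\zeta^2,\zeta^3,\zeta^4\}.
\]
The curve $X$ and its points $0$ and $1$ are defined over $\Q$. On $X$ we have $e_1+\dots+e_4=0$. Therefore $\psi_{0,1}(v)=0$ and $\psi_{0,\zeta^a}(v)=-e_a$. By \eqref{equ:action}, $v$ acts by zero on the paths from $0$ to $1$ in $X$. So this path space lies in $\MT(R)$.

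For a curve $Z$ as in (c), let $\pi(Z;s,t)$ be the torsor of pro-$5$ paths. We filter $\F_5[[\pi(Z;s,t)]]$ by the powers of the augmentation ideal $J$. The associated graded space is the tensor algebra on $H_1(Z,\F_5)$. We again write $e_a$ for the class of a positive loop around $\zeta^a$.

For a fundamental group $F$, put $F_n=\{x\in F:x-1\in J^n\}$. The \emph{class} of $x\in F_n$ means $x-1$ modulo $J^{n+1}$. The class of a commutator $x^{-1}y^{-1}xy$ is the bracket of the classes. Fifth powers lie in $F_5$, and the classes of elements of $F_2$ lie in $\bigwedge^2H_1(Z,\F_5)$.

For $g$ in the absolute Galois group $G_K$, define $\kappa_g:K^\times\to\F_5$ by $g(\alpha^{1/5})=\zeta^{\kappa_g(\alpha)}\alpha^{1/5}$. We use two standard facts; see \cite{De89,Ih,AI}. Suppose that the punctures of $Z$ lie in $\mu_5\cup\{\infty\}$.
\begin{itemize}
\item[(G1)] Let $\gamma$ be a path between finite rational points $s$ and $t$. Then the class of $\gamma^{-1}g(\gamma)$ is
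\[
\ell_g(s,t)=\sum_b\kappa_g\Big(\frac{t-\zeta^b}{s-\zeta^b}\Big)e_b,
\]
summed over the finite punctures. If $t$ is tangential at $\zeta^a$, this holds modulo $e_a$, with the term $b=a$ omitted.
\item[(G2)] Let $\gamma$ end at a tangential base point. Let $x$ be the loop that follows $\gamma$, goes once around the puncture and returns. If $g(\gamma)=f\gamma$, then $g(x)=fx^{\chi(g)}f^{-1}$, where $\chi$ is now the cyclotomic character.
\end{itemize}
Since $\chi(g)\equiv1\pmod5$, we may ignore the exponent $\chi(g)$ modulo $F_5$.

In $H_1(X,\F_5)$ put $E_j=\sum_{a=1}^4a^je_a$. Then $E_0=E_4=0$, and
\[
A=E_1,\qquad B=E_2,\qquad C=E_3
\]
form a basis. Let $T=\F_5\langle A,B,C\rangle$, and let $D$ be the derivation of $T$ given by
\[
D(A)=-2[A,B],\qquad D(B)=-2[A,C],\qquad D(C)=0.
\]
Define operators on $T$, of degrees $1$, $1$ and $2$, by
\begin{equation}\label{equ:ops}
\sa(u)=Au,\qquad \sbb(u)=Bu+D(u),\qquad \scc(u)=[B,C]\,u.
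\end{equation}

The group $G_K$ acts trivially on $T$. So for $g\in G_K$ the map $g-1$ raises the filtration of $\F_5[[\pi(X;0,1)]]$ by at least one. We identify the graded space of this module with $T$, by writing its elements as $\gamma u$ with $\gamma$ a fixed path and $u\in\F_5[[\pi(X;1,1)]]$.

\begin{prop}\label{prop:degree1}
There are $g_1,g_2\in G_K$ such that $g_1-1$ and $g_2-1$ induce $\sa$ and $\sbb$ on $T$. If $\kappa_g$ vanishes on $R^\times$, then $g-1$ raises the filtrations of $\F_5[[\pi(X;0,1)]]$ and $\F_5[[\pi(X;1,1)]]$ by at least two.
\end{prop}

\begin{proof}
We have $g(\gamma u)=\gamma\cdot\gamma^{-1}g(\gamma)\cdot g(u)$. By (G1) and (G2), the operator induced by $g-1$ is $u\mapsto\ell_g(0,1)u+D_g(u)$. Here $D_g$ is the derivation with $D_g(e_a)=[\ell_g(1,\zeta^a),e_a]$.

Put $\beta_x=\zeta^{3x}-\zeta^{-3x}$, so that $\zeta^a-\zeta^b=\zeta^{3(a+b)}\beta_{a-b}$. The function $x\mapsto\kappa_g(\beta_x)$ on $\F_5^\times$ is even, so it has the form $k+sx^2$. Put $r=\kappa_g(\zeta)$. Then
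\[
\kappa_g(\zeta^a-\zeta^b)=3r(a+b)+k+s(a-b)^2\qquad(a\ne b).
\]
Using $E_0=0$, we find
\begin{align*}
\ell_g(0,1)&=\sum_b(2rb+k+sb^2)e_b=2rA+sB,\\
\ell_g(1,\zeta^a)&\equiv\sum_b(3ra+sa^2-2sab)e_b=-2saA\pmod{e_a}.
\end{align*}
Hence $D_g(E_j)=-2s[A,E_{j+1}]$, which says that $D_g=sD$. The induced operator is therefore $2r\,\sa+s\,\sbb$.

The unit $\beta_2/\beta_1$ is $-(1+\sqrt5)/2$, and $\kappa_g(\beta_2/\beta_1)=-2s$. This unit and $\zeta$ form a basis of $R^\times/(R^\times)^5$. By Kummer theory every pair $(r,s)$ occurs. Moreover $(r,s)=(0,0)$ when $\kappa_g(R^\times)=0$.
\end{proof}

\section{Unramified periods at level five}\label{sec:main}

By (a), the free Lie algebra $\fu'$ has one generator in weight one and two in each higher weight. By (b),
\begin{equation}\label{equ:pell}
\sum_n\dim\cH_n(R)\,t^n=\frac1{1-t}\cdot\frac1{1-t-\frac{2t^2}{1-t}}=\frac1{1-2t-t^2}.
\end{equation}
The coefficients $P_n=1,2,5,12,29,70,\dots$ are the Pell numbers. An admissible word is, in a unique way, a concatenation of the blocks $\omega_1$, $\omega_2$ and $\omega_2\omega_3$. So there are exactly $P_n$ admissible words of length $n$.

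\begin{thm}\label{thm:basis}
Let $N=5$ and $n\ge0$. The motivic periods $I^\fm(w)$, where $w$ runs through the admissible words of length $n$ in the forms \eqref{equ:forms}, are a basis of $\cH_n(\Z[\mu_5])$. For an arbitrary word $w$ in these forms, the coefficients of $I^\fm(w)$ in this basis have denominators prime to $5$.
\end{thm}

\begin{proof}
Let $O\subset T$ be the smallest subspace that contains $1$ and is stable under $\sa$, $\sbb$ and $\scc$. We use two results that are proved in the last two sections.
\begin{itemize}
\item[(i)] For some $g_3\in G_K$, the map $g_3-1$ raises the filtration by two and induces $\scc$ (Theorem~\ref{thm:key}).
\item[(ii)] Call a word in $A,B,C$ admissible if every $C$ comes immediately after a $B$. The coefficients of the $P_m$ admissible words of length $m$ are linearly independent as functions on $O_m$ (Proposition~\ref{prop:linalg}).
\end{itemize}

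Let $M\in\MT(R)$ be the space of paths from $0$ to $1$ in $X$, modulo $J^{n+1}$. Let $\gamma$ be the straight path. Let $V$ be the smallest subobject of $M$ whose Betti realization contains $\gamma$. We use the same letters for the objects and for their Betti realizations.

By the Tannakian formalism, the matrix coefficient given by $\gamma$ and a linear form on the canonical realization of $M$ is zero exactly when the form vanishes on $V$. That realization is graded by the length of words, and so is the realization of $V$. Let $Y_m\subset\cH_m(R)$ be the span of all $I^\fm(w)$ with $w$ of length $m$. We obtain
\begin{equation}\label{equ:dimV}
\dim V=\sum_{m\le n}\dim Y_m\le\sum_{m\le n}P_m.
\end{equation}
We also obtain that the linear relations among the $I^\fm(w)$ of length $n$ form the annihilator of $V\cap J^n\subset H_1(X,\Q)^{\otimes n}$. Here forms are paired with loops by their residues.

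Let $\Lambda\subset M\otimes\Q_5$ be the lattice $\Z_5[[\pi(X;0,1)]]/J^{n+1}$, and put $L=\Lambda\cap(V\otimes\Q_5)$. Since $V$ is a submotive, $L$ is stable under $G_K$. It is saturated, so its reduction $\bar L\subset\Lambda/5\Lambda$ has dimension $\dim V$.

Now $\gamma\in\bar L$. Apply to $\gamma$ all products of $g_1-1$, $g_2-1$ and $g_3-1$. By Proposition~\ref{prop:degree1} and (i), the $m$-th graded piece of $\bar L$ contains $O_m$ for each $m\le n$. By (ii),
\[
\dim V\ge\sum_{m\le n}\dim O_m\ge\sum_{m\le n}P_m.
\]
Comparing with \eqref{equ:dimV}, we see that all these inequalities are equalities. Hence $Y_n=\cH_n(R)$, and $\bar L\cap J^n=O_n$ has dimension $P_n$.

The lattice $L\cap J^n$ is saturated, of rank $\dim Y_n=P_n$. Its reduction lies in $\bar L\cap J^n$ and therefore equals $O_n$. The residue of $\omega_i$ at $\zeta^a$ is congruent to $a^{4-i}$ modulo $5$. So $\omega_1,\omega_2,\omega_3$ reduce to the negatives of the basis dual to $A,B,C$. By (ii) and Nakayama's lemma, the admissible words of length $n$ form a $\Z_5$-basis of the dual of $L\cap J^n$. In view of the description of the relations above, this proves both assertions.
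\end{proof}

\begin{eg}
In weight one,
\[
I(\omega_1)=\frac{\pi i}5,\qquad I(\omega_2)=-2\log\frac{1+\sqrt5}2,\qquad I(\omega_3)=5\,I(\omega_1).
\]
In weight two the basis is given by the words $\omega_1\omega_1$, $\omega_1\omega_2$, $\omega_2\omega_1$, $\omega_2\omega_2$ and $\omega_2\omega_3$.
\end{eg}

We can now answer the question of the introduction.

\begin{thm}\label{thm:class}
Let $N\ge3$ be a prime power. Every effective motivic period of $\MT(\Z[\mu_N])$ is a rational linear combination of motivic multiple zeta values of level $N$ if and only if $N$ is a power of $2$, a power of $3$, or $N=5$.
\end{thm}

\begin{proof}
For powers of $2$ and $3$, Deligne \cite{De10} and Hirose \cite{Hi} proved that $\mathcal C_N=\MT(R[1/p])$, which implies \eqref{equ:question}. For $N=5$, each $\omega_i$ is an integral combination of the forms $dz/(z-\zeta^a)$, so Theorem~\ref{thm:basis} gives $\cH(R)\subset\cZ^{(5)}$. The remaining levels are excluded by Propositions~\ref{prop:weight2} and~\ref{prop:seven}.
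\end{proof}

\section{Dimensions of the multiple zeta values at level five}\label{sec:dim}

Put $d_n=\dim\cZ^{(5)}_n$. Let $S(t)$ be the power series determined by $S(0)=1$ and
\begin{equation}\label{equ:S}
S(t)^2=Q(t)\,S(t^2),\qquad Q(t)=1+\frac{4t^2}{1-t-3t^2-t^3}.
\end{equation}
It begins $S(t)=1+2t^2+2t^3+7t^4+12t^5+\cdots$.

\begin{thm}\label{thm:dim}
Coefficient by coefficient,
\[
\frac1{(1-2t-t^2)\,(1-tS(t))}\ \le\ \sum_{n\ge0}d_nt^n\ \le\ \frac1{1-3t+t^2-t^3}.
\]
In particular, $2.59^n<d_n<2.77^n$ for all large $n$.
\end{thm}

\begin{proof}
For a graded space $W$, write $H_W$ for its Hilbert series. By Section~\ref{sec:setting}, $\sum d_nt^n=H_{U(\fg)}/(1-t)$.

By Proposition~\ref{prop:weight2}, the two generators of weight one commute in $\fg$. So $U(\fg)$ is a quotient of the free product of a polynomial ring in two variables of weight one and a free algebra on two generators in each higher weight. The Hilbert series of that free product is $\big((1-t)^2-2t^2/(1-t)\big)^{-1}$. This gives the upper bound.

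By Theorem~\ref{thm:basis}, the map $\fu\to\fu'$ factors through $\fg$. Let $\mathfrak n$ be the kernel of $\fg\to\fu'$. Then $H_{U(\fg)}=H_{U(\fu')}H_{U(\mathfrak n)}$. By \eqref{equ:pell}, the lower bound follows once we show that $H_{U(\mathfrak n)}\ge1/(1-tS(t))$.

\emph{Step 1.} The Lie algebra $\fg$ acts by the derivations $D_\xi$ on the free Lie algebra $\mathfrak L$ on $e_0,\dots,e_4$, which is attached to $\mathbb A^1-\mu_5$ with base point $0$. Put $E=e_0+\dots+e_4=-h_\infty$. Then
\[
D_v=\ad E,\qquad D_\xi(E)=[\psi_{0,\infty}(\xi),E].
\]
Since $v\in\mathfrak n$ and $[D_\xi,\ad x]=\ad D_\xi(x)$, the image of $\mathfrak n$ contains $\ad x$ for every $x\in U(\fg)\cdot E$.

Let $\fy\subset\mathfrak L$ be the ideal generated by $E$. By Lazard elimination \cite[Theorem~0.6]{Re}, it is a free Lie algebra, and $u\mapsto(\ad u)E$ identifies $U(\mathfrak L/\fy)$ with $\fy/[\fy,\fy]$. Under this identification $\xi$ acts by \eqref{equ:action} with $t=\infty$. So $\fy/[\fy,\fy]$ is the space of paths from $0$ to $\infty$ in $\PP^1-\mu_5$, shifted by one in weight.

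Let $W$ be the $\fg$-submodule of this path space generated by $1$. Lift a homogeneous basis of $W$ to $U(\fg)\cdot E$. The lifts are independent modulo $[\fy,\fy]$, so they generate a free Lie algebra. As $\ad$ is injective on $\mathfrak L$, we get
\[
H_{U(\mathfrak n)}\ge\frac1{1-tH_W}.
\]

\emph{Step 2.} Project $W$ to the space of paths from $0$ to $\infty$ in $X$, on which $\fg$ acts through $\fu'$. On $X$, \eqref{equ:sym} gives
\[
\psi_{0,\infty}(\xi)=\psi_{0,1}(\xi)-\psi_{0,1}(\iota\xi).
\]
By Theorem~\ref{thm:basis}, the coefficients of $\psi_{0,1}$ on $X$ span $\cA(R)$, so $\psi_{0,1}$ is injective on $\fu'$. Hence $\psi_{0,\infty}$ is injective on the $(-1)$-eigenspace $\fu'^-$ of $\iota$.

Let $\xi_1,\xi_2,\dots$ be a homogeneous basis of $\fu'^-$. By \eqref{equ:action}, an ordered monomial $\xi_{i_1}\cdots\xi_{i_r}$ sends $1$ to the product of the $\psi_{0,\infty}(\xi_{i_j})$, modulo products of fewer than $r$ Lie elements. By the Poincar\'e--Birkhoff--Witt theorem, these images are independent. Therefore
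\[
H_W\ge\prod_k(1-t^k)^{-m_k},\qquad m_k=\dim\fu_k'^-.
\]

\emph{Step 3.} The trace of $\iota$ on the generators of $\fu'$ is $t-2t^2/(1+t)$. So its trace on $U(\fu')$ is $(1+t)/(1+t^2)$. Dividing the Hilbert series of $U(\fu')$ by this trace, and using the Poincar\'e--Birkhoff--Witt theorem again, we find
\[
\prod_k\Big(\frac{1+t^k}{1-t^k}\Big)^{m_k}
=\frac{1-t}{1-2t-t^2}\cdot\frac{1+t^2}{1+t}=Q(t).
\]
So $\prod_k(1-t^k)^{-m_k}$ satisfies \eqref{equ:S} and equals $S(t)$. This proves the lower bound.

Finally we estimate the growth. The series $S$ has nonnegative coefficients and converges for $|t|<\sqrt2-1$. At $t_0=0.386$ we have $t_0^2>0.1489$, $Q(t_0)>6.44$ and $S(t_0^2)\ge1+2t_0^4>1.044$. By \eqref{equ:S}, $t_0S(t_0)>1$. So $1/(1-tS(t))$ has radius of convergence less than $0.386<1/2.59$. Its coefficients are positive and supermultiplicative, so their $n$-th roots converge, and the limit exceeds $2.59$. For the upper bound, the only real root of $x^3-3x^2+x-1$ is less than $2.77$, and the other two roots have modulus less than one.
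\end{proof}

\begin{rem}
The upper bound is not new: it only uses Goncharov's relation in weight two (compare \cite{Zh}). The first values of the two bounds are
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
\text{lower}&3&8&22&59&158&420\\
\text{upper}&3&8&22&61&169&468
\end{array}
\]
Our argument does not determine $d_n$ for $n\ge4$.
\end{rem}

\section{A key result on the Galois action in degree two}\label{sec:key}

Let $G^0$ be the group of all $g\in G_K$ with $\kappa_g(R^\times)=0$. It is normal in $G_\Q$. Let $g\in G^0$. By Proposition~\ref{prop:degree1}, the map $g-1$ on $\F_5[[\pi(X;1,1)]]$ induces a derivation $\partial_g$ of $T$ of degree two. On $\F_5[[\pi(X;0,1)]]$ it induces
\[
u\longmapsto\phi_g\,u+\partial_g(u),\qquad\phi_g\in\textstyle\bigwedge^2H_1(X,\F_5).
\]
Both $\phi_g$ and $\partial_g$ are additive in $g$. We first use symmetry to simplify them.

\begin{lem}\label{lem:eigen}
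There is $g\in G^0$ with $\kappa_g(5)\ne0$, $\partial_g=0$, and $\phi_g=c\,[B,C]$ for some $c\in\F_5$.
\end{lem}

\begin{proof}
The valuation of $5$ in $K$ is $4$. So by Kummer theory there is $g_0\in G^0$ with $\kappa_{g_0}(5)\ne0$.

For $\delta\in\F_5^\times$, choose $\sigma_\delta\in G_\Q$ with $\sigma_\delta(\zeta)=\zeta^\delta$. It acts on $T$ by $e_a\mapsto\delta e_{\delta a}$, so $E_j\mapsto\delta^{1-j}E_j$. Conjugating $g$ by $\sigma_\delta$ replaces $\phi_g$, $\partial_g$ and $\kappa_g(5)$ by $\sigma_\delta\phi_g$, $\sigma_\delta\partial_g\sigma_\delta^{-1}$ and $\delta\kappa_g(5)$. Put
\[
g=\prod_\delta(\sigma_\delta g_0\sigma_\delta^{-1})^{m_\delta},\qquad m_\delta\equiv\delta^{-1}\pmod5 .
\]
Then $\kappa_g(5)=4\kappa_{g_0}(5)\ne0$, and
\[
\sigma_\delta\phi_g=\delta\phi_g,\qquad\sigma_\delta\partial_g\sigma_\delta^{-1}=\delta\partial_g .
\]
The elements $[A,B]$, $[A,C]$, $[B,C]$ have eigenvalues $\delta^{-1}$, $\delta^{-2}$, $\delta^{-3}=\delta$. So $\phi_g$ is a multiple of $[B,C]$.

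The map $\theta:z\mapsto1/z$ is an automorphism of $X$ over $\Q$ that fixes $1$. So it commutes with $\partial_g$. It acts by $e_a\mapsto e_{-a}$, while $\sigma_{-1}$ acts by $e_a\mapsto-e_{-a}$. On derivations of degree two, the two therefore act in the same way. Hence $\partial_g=\sigma_{-1}\partial_g\sigma_{-1}^{-1}=-\partial_g$, and $\partial_g=0$.
\end{proof}

It remains to show that $c\ne0$. Although the paths in $X$ are unramified as a motive, they detect $\kappa_g(5)$ in degree two. We prove this by restoring the punctures $1$ and $\infty$ and using the rotation of order five.

\begin{lem}\label{lem:carry}
If $g\in G^0$ satisfies $\partial_g=0$ and $\phi_g=0$, then $\kappa_g(5)=0$.
\end{lem}

\begin{proof}
Call a path space \emph{inert} if $g-1$ raises its filtration by at least three. By hypothesis, the path spaces of $X$ from $0$ to $1$ and from $1$ to $1$ are inert. Applying $\theta$, so is the one from $\infty$ to $1$. Composing, so are those from $0$ to $\infty$ and from $0$ to $0$. The rotation $\rho:z\mapsto\zeta z$ is defined over $K$ and fixes $0$ and $\infty$. Hence, for every $b$,
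\begin{equation}\label{equ:inert}
\begin{gathered}
\text{the path spaces from $0$ to $0$ and from $0$ to $\infty$}\\
\text{in }X_b=\PP^1-(\mu_5-\{\zeta^b\})\text{ are inert.}
\end{gathered}
\end{equation}

Let $F=\pi(\mathbb A^1-\mu_5;0,0)$. It is free on $x_0,\dots,x_4$, where $x_0$ is the positive loop around $1$ along the real segment and $x_a=\rho^a(x_0)$. The product $y=x_0x_1\cdots x_4$ is a loop around $\infty$, and $\pi(X_b;0,0)$ is the quotient of $F$ by $y$ and $x_b$.

Let $\tilde H=H_1(\mathbb A^1-\mu_5,\F_5)$, with basis $e_0,\dots,e_4$. Put $E=\sum e_a$ and $H=\tilde H/\F_5E$. The vectors $e_1,e_2,e_3$ are independent in $H$. So an element of $H$, or of $\bigwedge^2H$, is zero if it vanishes modulo each of $e_1$, $e_2$ and $e_3$ separately.

\emph{The loops around $\mu_5$.} Since $g\in G^0$, the value $k=\kappa_g(1-\zeta^b)$ is the same for all $b\ne0$, and $\kappa_g(5)=4k$. We represent $k$ by an integer. By (G1) and (G2), $g(x_0)=fx_0^{\chi(g)}f^{-1}$, where the class of $f$ is $kE$ modulo $e_0$. Multiplying $f$ on the right by a power of $x_0$, we may assume that
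\[
f=y^kf',\qquad f'\in F_2 .
\]
Let $\bar f'$ be the class of $f'$. For $b=1,2,3$, \eqref{equ:inert} shows that $[\bar f',e_0]$ vanishes modulo $E$ and $e_b$. A nonzero Lie element of degree two does not commute with a nonzero element of degree one. So $\bar f'$ itself vanishes modulo $E$ and $e_b$. By the remark above, it vanishes modulo $E$. Thus
\[
\bar f'=[E,m]\qquad\text{for some }m\in\tilde H .
\]

Since $g$ commutes with $\rho$, we have $g(x_a)=\rho^a(f)\,x_a^{\chi(g)}\rho^a(f)^{-1}$. Also $\rho^a(y)=t_a^{-1}yt_a$, where $t_a=x_0\cdots x_{a-1}$. Hence $\rho^a(f)=y^kc_a$, where
\[
c_a=y^{-k}t_a^{-1}y^kt_a\cdot\rho^a(f')\in F_2
\]
has class $[E,m_a]$ with
\begin{equation}\label{equ:ma}
m_a=\rho^am+k(e_0+\dots+e_{a-1}).
\end{equation}
Multiplying the five elements $g(x_a)$, we find that $g(y)y^{-1}$ lies in $F_3$ and has class
\begin{equation}\label{equ:class1}
\sum_{a=0}^4\big[[E,m_a],e_a\big].
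\end{equation}

\emph{The loop around $\infty$.} By (G2), $g(y)=f_\infty y^{\chi(g)}f_\infty^{-1}$, where $f_\infty$ describes the action of $g$ on a path from $0$ to a tangential base point at $\infty$. By \eqref{equ:inert}, the image of $f_\infty$ in each $\pi(X_b;0,0)$ lies in the third step of the filtration. So the class of $f_\infty$ in $\tilde H$ is a multiple of $E$. Multiplying $f_\infty$ on the right by a power of $y$, we may assume that $f_\infty\in F_2$. For the same reason, its class is then $[E,m']$ for some $m'\in\tilde H$. Thus $g(y)y^{-1}$ also has class
\begin{equation}\label{equ:class2}
\big[[E,m'],E\big].
\end{equation}

\emph{Comparison.} Choose a complement to $\F_5E$ in $\tilde H$ and identify it with $H$. Compare the components of \eqref{equ:class1} and \eqref{equ:class2} in $E\otimes H\otimes H$. This gives
\[
\sum_am_a\otimes e_a=0\qquad\text{in }H\otimes H.
\]
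The only relation among the $e_a$ in $H$ is $\sum e_a=0$. So all the $m_a$ are equal in $H$. By \eqref{equ:ma},
\[
m_1-m_0=\rho m-m+ke_0\in\F_5E.
\]
Now take the sum of the five coordinates. It vanishes on $\rho m-m$, and it vanishes on $E$ because $5=0$. Hence $k=0$ in $\F_5$.
\end{proof}

\begin{thm}\label{thm:key}
There is $g_3\in G_K$ such that $g_3-1$ raises the filtration of $\F_5[[\pi(X;0,1)]]$ by two and induces the operator $\scc$ on $T$.
\end{thm}

\begin{proof}
Take $g$ as in Lemma~\ref{lem:eigen}. By Lemma~\ref{lem:carry} we have $c\ne0$, so a suitable power of $g$ will do.
\end{proof}

\section{A problem in linear algebra}\label{sec:linalg}

It remains to study the operators \eqref{equ:ops}. Recall that $O\subset T$ is the subspace they generate from $1$. The argument is a form of Lazard elimination, with $B$ as the eliminated letter.

Order the words of a given length as follows. A word with fewer letters $A$ is larger. Words with the same number of letters $A$ are compared lexicographically, with $B>A>C$. The \emph{leading word} of a nonzero homogeneous element is the largest word that occurs in it. The order is compatible with concatenation, so the leading word of a product is the product of the leading words.

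\begin{prop}\label{prop:linalg}
Every admissible word in $A,B,C$ is the leading word of an element of $O$. Consequently, the coefficients of the admissible words of length $n$ are linearly independent as functions on $O_n$.
\end{prop}

\begin{proof}
Write $L_u$ for left multiplication by $u$, and put $\nabla=\ad B+D$. Then $[\sbb,L_u]=L_{\nabla u}$. So $O$ is stable under left multiplication by each of
\[
\nabla^kA,\qquad\nabla^k[B,C]\qquad(k\ge0).
\]
It also contains $\sbb^m(1)$ for all $m\ge0$.

Write $D=D_0+D_1$, where $D_0$ sends $A$ to $2[B,A]$ and kills $B$ and $C$. The derivation $D_0$ preserves the number of letters $A$, and $D_1$ raises it by one. Moreover $D_0$ commutes with $\ad B$. So, up to terms with more letters $A$,
\[
\nabla^kA=3^k(\ad B)^kA,\qquad\nabla^k[B,C]=(\ad B)^{k+1}C,\qquad\sbb^m(1)=B^m.
\]
Since $3\ne0$ in $\F_5$, the leading words of these elements are $B^kA$, $B^{k+1}C$ and $B^m$.

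Cut an admissible word after each of its letters $A$ and $C$. This writes it as a product of words of the forms $B^kA$ and $B^{k+1}C$, followed by a word $B^m$. The corresponding product of the elements above lies in $O$ and has the given leading word. The matrix of admissible coefficients of these products is therefore triangular with nonzero diagonal.
\end{proof}

Theorem~\ref{thm:key} and Proposition~\ref{prop:linalg} supply statements (i) and (ii) in the proof of Theorem~\ref{thm:basis}. This completes the proofs of Theorems~\ref{thm:basis}, \ref{thm:class} and~\ref{thm:dim}.

\end{document}
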